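\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[colorlinks]{hyperref}
\hypersetup{citecolor=blue}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}

\def\Re{\mathop{\rm Re}\nolimits}
\def\Im{\mathop{\rm Im}\nolimits}
\newcommand{\ac}{\text{\rm{ac}}}
\newcommand{\s}{\text{\rm{s}}}
\newcommand{\intt}{\text{\rm{-int}}}
\DeclareMathOperator{\tr}{tr}

\title[A short proof of the Last--Lukic theorem]{A short proof of the
Last--Lukic theorem on $\ell^2$ bounded variation and absolutely continuous
spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Last--Lukic~\cite{LastLukic18} on the
a.c.\ spectrum of Jacobi matrices whose coefficients have square-summable
variation with step $q$, including the local integrability of the logarithm of
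the spectral density. The proof rests on two scalar recursions for the Weyl
solution and one application of Cauchy's theorem. It needs no approximating
operators, asymptotics of matrix products, harmonic measure, or semicontinuity
of entropy.
\end{abstract}

\maketitle

\section{Introduction}

Let $J$ be a Jacobi matrix on $\ell^2(\mathbb{N})$,
\[
J = \begin{pmatrix}
b_1 & a_1 & & \\
a_1 & b_2 & a_2 & \\
& a_2 & b_3 & \ddots \\
& & \ddots & \ddots
\end{pmatrix},
\]
whose coefficients $a_n>0$ and $b_n\in\mathbb{R}$ satisfy
\begin{equation}\label{bdd}
\sup_n \left( a_n + a_n^{-1} + \lvert b_n\rvert \right) < \infty .
\end{equation}
Write the spectral measure of the vector $\delta_1$ as
$d\mu = f(x)\,dx + d\mu_\s$ with $\mu_\s$ singular. The essential support of
the a.c.\ spectrum is $\Sigma_\ac(J) = \{x \mid f(x)>0\}$. Inclusions and
equalities involving this set are understood up to Lebesgue null sets. Our
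subject is the effect on $\Sigma_\ac(J)$ of the condition
\begin{equation}\label{var}
\sum_{n=1}^\infty \left( \lvert a_{n+q}-a_n\rvert^2
+ \lvert b_{n+q}-b_n\rvert^2 \right) < \infty ,
\end{equation}
where $q\in\mathbb{N}$ is fixed.

By work of Deift--Killip~\cite{DeiftKillip99} and
Killip--Simon~\cite{KillipSimon03}, an $\ell^2$ perturbation of the free Jacobi
matrix has $\Sigma_\ac(J)=[-2,2]$. Last~\cite{Last07} conjectured that when
$a_n\equiv 1$ and $b_n\to0$, condition \eqref{var} is enough for this
conclusion. Denisov~\cite{Denisov09} proved the conjecture. His method was
extended by Kaluzhny--Shamis~\cite{KaluzhnyShamis12} to asymptotically periodic
coefficients, by Lukic~\cite{Lukic14} to Verblunsky coefficients with no
convergence assumption, and by Last--Lukic~\cite{LastLukic18} to all Jacobi
matrices obeying \eqref{bdd} and \eqref{var}.

The general result is stated in terms of right limits. These are the two-sided
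Jacobi matrices $J^{(r)}$ with coefficients
\[
a^{(r)}_n = \lim_{j\to\infty} a_{n+n_j}, \qquad
b^{(r)}_n = \lim_{j\to\infty} b_{n+n_j}, \qquad n\in\mathbb{Z},
\]
for some sequence $n_j\to\infty$. They form a set which we call $\mathcal R$.
By \eqref{bdd}, any sequence $n_j\to\infty$ has a subsequence along which these
limits exist, and by \eqref{var}, each $J^{(r)}$ is $q$-periodic. Let
\[
A(a,b;z) = \begin{pmatrix} \frac{z-b}{a} & -\frac1a \\ a & 0 \end{pmatrix},
\qquad
\Phi^{(r)}(z) = A(a^{(r)}_q,b^{(r)}_q;z)\cdots A(a^{(r)}_1,b^{(r)}_1;z).
\]
The spectrum of $J^{(r)}$ (see \cite[Chapter 5]{Simon11}) and its $q$-interior
(as defined in \cite{LastLukic18}) are
\begin{align*}
\sigma(J^{(r)}) &= \{x\in\mathbb{R} \mid \lvert \tr\Phi^{(r)}(x)\rvert \le 2\},\\
q\intt(\sigma(J^{(r)})) &= \{x\in\mathbb{R} \mid \lvert \tr\Phi^{(r)}(x)\rvert < 2\}.
\end{align*}
Our purpose is to give a simpler proof of the following theorem.

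\begin{thm}[{\cite[Theorem 1.2]{LastLukic18}}]\label{Tmain}
If $J$ obeys \eqref{bdd} and \eqref{var}, then
\begin{equation}\label{incl}
\bigcap_{\mathcal R} q\intt(\sigma(J^{(r)})) \subset \Sigma_\ac(J)
\subset \bigcap_{\mathcal R} \sigma(J^{(r)}),
\end{equation}
and every closed interval $I$ contained in the set on the left satisfies
\begin{equation}\label{szego}
\int_I \log f(x)\,dx > -\infty .
\end{equation}
\end{thm}

The second inclusion is an instance of a general theorem of
Last--Simon~\cite{LastSimon99}, so the work lies in \eqref{szego}. The proof in
\cite{LastLukic18} follows Denisov's scheme. It approximates $J$ by eventually
periodic matrices and expresses their spectral densities through products of
almost diagonal matrices. After stripping coefficients to make the variation
small, it estimates the products of the diagonal entries off the real axis, and
uses these estimates in Denisov's theorem on matrix products
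\cite[Theorem 2.1]{Denisov09}. It returns to the real axis by a harmonic measure
lemma, and to $J$ by semicontinuity of entropy.

The proof below has none of these steps, because of two observations. First, we
work with the Weyl solution of $J$ itself, and the ratio of its two components
lies in a half-plane. This keeps all denominators away from zero without any
smallness assumption, and reduces the matrix problem to a linear inequality for
one bounded scalar sequence. Second, a lower bound on the Poisson integral of
$\mu$ at height $y$ requires only about $1/y$ steps of the recursion. An error
$O(y)$ in each step is therefore harmless, and the diagonal terms need to be
computed only on the real axis, where they telescope. What remains is the real
part of an analytic function of size $O(1/y)$, and Cauchy's theorem bounds its
weighted integral.

Several ingredients come from earlier work. From
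\cite{Denisov09,KaluzhnyShamis12,Lukic14,LastLukic18} we keep the use of
eigenvectors of the $q$-step transfer matrices, the telescoping on the real
axis, and the convolution estimate that produces $1/y$. Our contour integral is
an elementary substitute for a harmonic measure argument that goes back to
Killip~\cite{Killip02}. Transfer matrices were used as contractions of a
half-plane to study a.c.\ spectrum by
Froese--Hasler--Spitzer~\cite{FroeseHaslerSpitzer06}. Bounding the Poisson
integral from below by $1/y$ terms of the Weyl solution is the idea of
Simon~\cite{Simon96}, who applied it to bounded transfer matrices.

Last and Lukic also showed that neither inclusion in \eqref{incl} can be
improved. This disproved the conjecture of
Breuer--Last--Simon~\cite[Conjecture~9.5]{BreuerLastSimon10} that the second one
is always an equality. Let $q>1$ and $\gamma\in(0,2)$, and suppose that
\begin{equation}\label{Rex}
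\mathcal R = \{ J_0+\beta \mid \lvert\beta\rvert\le\gamma \},
\end{equation}
where $J_0$ is the two-sided Jacobi matrix with $a_n\equiv1$, $b_n\equiv0$. With
$z_j = 2\cos(j\pi/q)$, the two intersections in \eqref{incl} are then
\[
(-2+\gamma,2-\gamma)\setminus\bigcup_{j=1}^{q-1}[z_j-\gamma,z_j+\gamma]
\qquad\text{and}\qquad [-2+\gamma,2-\gamma],
\]
and they differ by a set of positive measure.

\begin{thm}[{\cite[Theorems 1.5 and 1.6]{LastLukic18}}]\label{Tsharp}
Each of these two sets is equal to $\Sigma_\ac(J)$ for some $J$ with
$a_n\equiv1$ which obeys \eqref{bdd}, \eqref{var} and \eqref{Rex}.
\end{thm}

Section~\ref{S2} concerns the eigenvectors of the transfer matrices and
Section~\ref{S3} the Weyl solution. Theorem~\ref{Tmain} is proved in
Section~\ref{S4}. Section~\ref{S5}, which is not needed for
Theorem~\ref{Tmain}, gives a brief verification of Theorem~\ref{Tsharp} using
the examples of \cite{LastLukic18}.

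\section{Estimates on eigenvectors of $q$-step transfer matrices}\label{S2}

We write $z=x+iy$, and $\mathbb{C}_\pm$ for the open upper and lower
half-planes. For $n\ge0$, let
\begin{align*}
\Phi_n(z) &= A(a_{nq+q},b_{nq+q};z)\cdots A(a_{nq+1},b_{nq+1};z),\\
\epsilon_n &= \sum_{k=nq+1}^{nq+q}
\left( \lvert a_{k+q}-a_k\rvert + \lvert b_{k+q}-b_k\rvert \right).
\end{align*}
Then $\det\Phi_n=1$, and \eqref{var} gives $\sum_n\epsilon_n^2<\infty$. By
\eqref{bdd}, uniformly in $n$ and in $z$ from a bounded set,
\begin{equation}\label{Phi}
\lVert\Phi_n(z)\rVert + \lVert\Phi_n'(z)\rVert \le C, \qquad
\lVert\Phi_{n+1}(z)-\Phi_n(z)\rVert \le C\epsilon_n .
\end{equation}
For a vector $v=\binom st\in\mathbb{C}^2$, put $\omega(v)=\Im(s\bar t)$. Direct
multiplication shows that
\begin{equation}\label{omega}
\omega(A(a,b;z)v) = \omega(v) + y\lvert s\rvert^2 .
\end{equation}

Fix a point
\[
x_0\in S := \bigcap_{\mathcal R} q\intt(\sigma(J^{(r)})).
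\]
The positive constants $c$, $C$, and those implicit in $O(\cdot)$, may change
from line to line. They depend only on $J$, $q$ and $x_0$.

\begin{lemma}\label{Leig}
There exist $n_0\ge1$, an open disk $D$ centered at $x_0$, and analytic
functions $\xi_n,\eta_n,\lambda_n$ on $D$ such that for all $n\ge n_0$ and
$z\in D$,
\[
\Phi_n\binom{\xi_n}{1} = \lambda_n\binom{\xi_n}{1}, \qquad
\Phi_n\binom{\eta_n}{1} = \lambda_n^{-1}\binom{\eta_n}{1},
\]
and the following hold:
\begin{enumerate}[{\rm (i)}]
\item $\xi_n,\eta_n,\lambda_n$ and their first derivatives are bounded by $C$;
\item $\Im\xi_n\ge c$ and $\Im\eta_n\le -c$;
\item $\lvert\xi_{n+1}-\xi_n\rvert + \lvert\eta_{n+1}-\eta_n\rvert\le C\epsilon_n$;
\item $\eta_n=\bar\xi_n$ if $y=0$;
\item $1+cy\le\lvert\lambda_n\rvert^2\le 1+Cy$ if $y\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The vector $\binom\zeta1$ is an eigenvector of a $2\times2$ matrix $M$ exactly
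when
\[
M_{21}\zeta^2 + (M_{22}-M_{11})\zeta - M_{12} = 0,
\]
and its eigenvalue is then $M_{21}\zeta+M_{22}$. Let $\mathcal U$ be the set of
complex matrices with $M_{21}\ne0$ for which this equation has a root
$\xi(M)\in\mathbb{C}_+$ and a root $\eta(M)\in\mathbb{C}_-$. These roots are
simple, so $\mathcal U$ is open and $\xi,\eta$ are analytic on it. A real matrix
with $\det M=1$ and $\lvert\tr M\rvert<2$ lies in $\mathcal U$, because
\[
(M_{22}-M_{11})^2+4M_{12}M_{21} = (\tr M)^2-4<0 .
\]

Every limit point of the bounded sequence $\Phi_n(x_0)$ has the form
$\Phi^{(r)}(x_0)$. Since $x_0\in S$, the limit points form a compact subset of
$\mathcal U$. Let $K\subset\mathcal U$ be a compact neighborhood of this subset.
By \eqref{Phi}, there are $n_0$ and $D$ such that $\Phi_n(z)\in K$ for all
$n\ge n_0$ and $z\in D$. Put $\xi_n=\xi(\Phi_n)$ and $\eta_n=\eta(\Phi_n)$, and
let $\lambda_n$ be the eigenvalue belonging to $\xi_n$. On the compact set $K$,
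the functions $\xi,\eta$ are bounded and Lipschitz, and their imaginary parts
stay away from $0$. With \eqref{Phi}, this gives (i)--(iii).

For $y=0$ the matrix $\Phi_n$ is real, so $\eta_n=\bar\xi_n$ and
$\lambda_n^{-1}=\bar\lambda_n$. This gives (iv) and, by (i), the upper bound in
(v). For $y\ge0$, applying \eqref{omega} $q$ times, starting with
$v=\binom{\xi_n}1$, gives
\[
\lvert\lambda_n\rvert^2\Im\xi_n = \omega(\Phi_n v)
\ge \Im\xi_n + y\lvert\xi_n\rvert^2 .
\]
Hence $\lvert\lambda_n\rvert^2\ge1+y\Im\xi_n\ge1+cy$.
\end{proof}

\section{Estimates on the Weyl solution}\label{S3}

For $z\in\mathbb{C}_+$, let $u=(J-z)^{-1}\delta_1\in\ell^2(\mathbb{N})$ and
\[
m(z) = u_1 = \int\frac{d\mu(t)}{t-z}.
\]
The equation $(J-z)u=\delta_1$ says that the vectors
\[
v_0=\binom{m}{-1}, \qquad v_k=\binom{u_{k+1}}{a_ku_k}\quad(k\ge1)
\]
obey $v_k=A(a_k,b_k;z)v_{k-1}$. In particular, none of them is zero. Since
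$v_k\to0$, summing \eqref{omega} gives
\begin{equation}\label{sign}
\omega(v_k) = -y\sum_{j>k}\lvert u_j\rvert^2<0, \qquad k\ge0 .
\end{equation}
We can therefore write
\[
v_{nq}=t_n\binom{\zeta_n}{1}, \qquad t_n\ne0, \quad \Im\zeta_n<0,
\]
with $t_n$ and $\zeta_n$ analytic in $\mathbb{C}_+$.

For the rest of this section, $z\in D_+:=D\cap\mathbb{C}_+$ and $n\ge n_0$.
Since $\zeta_n$ and $\zeta_{n+1}$ lie in $\mathbb{C}_-$, Lemma~\ref{Leig}(ii)
gives the a priori bounds
\begin{equation}\label{apriori}
\lvert\zeta_n-\xi_n\rvert\ge c, \qquad \lvert\zeta_{n+1}-\xi_n\rvert\ge c .
\end{equation}
We measure the size and the direction of $v_{nq}$ by
\begin{equation}\label{defs}
\phi_n = t_n(\zeta_n-\xi_n), \qquad
r_n = \frac{\zeta_n-\eta_n}{\zeta_n-\xi_n}
= 1+\frac{\xi_n-\eta_n}{\zeta_n-\xi_n}.
\end{equation}
By \eqref{apriori}, $\lvert r_n\rvert\le C$ and
$\lvert t_n\rvert\le C\lvert\phi_n\rvert$. As $t_n\zeta_n=\phi_n+t_n\xi_n$, it
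follows that
\begin{equation}\label{comp}
c\lVert v_{nq}\rVert\le\lvert\phi_n\rvert\le C\lVert v_{nq}\rVert .
\end{equation}
The determinant of a pair of vectors does not change when $\Phi_n$ is applied to
both. Pairing $v_{nq}$ with each of the two eigenvectors, we get the recursions
\begin{align}
t_n(\zeta_n-\xi_n) &= \lambda_n\, t_{n+1}(\zeta_{n+1}-\xi_n), \label{rec1}\\
t_n(\zeta_n-\eta_n) &= \lambda_n^{-1} t_{n+1}(\zeta_{n+1}-\eta_n). \label{rec2}
\end{align}
Their quotient will control the direction, and the first one the size.

\begin{lemma}\label{Ldir}
For all $z\in D_+$,
\[
\sum_{n=n_0}^\infty\epsilon_n\lvert r_{n+1}(z)\rvert\le\frac Cy .
\]
\end{lemma}

\begin{proof}
Divide \eqref{rec2} by \eqref{rec1}. By \eqref{apriori} and
Lemma~\ref{Leig}(i),(iii),
\[
\lambda_n^2r_n = 1+\frac{\xi_n-\eta_n}{\zeta_{n+1}-\xi_n}
= r_{n+1}+O(\epsilon_n).
\]
By Lemma~\ref{Leig}(v), this implies
$\lvert r_n\rvert\le\kappa(\lvert r_{n+1}\rvert+C\epsilon_n)$ with
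$\kappa=(1+cy)^{-1}<1$. Since the sequence $r_n$ is bounded, iteration gives
$\lvert r_{n+1}\rvert\le C\sum_{k\ge1}\kappa^k\epsilon_{n+k}$. By the
Cauchy--Schwarz inequality,
\[
\sum_{n\ge n_0}\epsilon_n\lvert r_{n+1}\rvert
\le C\sum_{k\ge1}\kappa^k\sum_{n\ge n_0}\epsilon_n\epsilon_{n+k}
\le\frac{C}{cy}\sum_{n\ge n_0}\epsilon_n^2 . \qedhere
\]
\end{proof}

\begin{lemma}\label{Lsize}
For each $n\ge n_0$ there is an analytic function $F_n$ on $D_+$ such that
\[
\lvert F_n(z)\rvert\le\frac Cy, \qquad
\log\lVert v_{nq}(z)\rVert\ge-\Re F_n(z)-C(1+ny).
\]
\end{lemma}

\begin{proof}
Define
\[
d_k=\frac{\xi_{k+1}-\xi_k}{\xi_{k+1}-\eta_{k+1}}, \qquad
F_n=\sum_{k=n_0}^{n-1}d_kr_{k+1}.
\]
By Lemma~\ref{Leig}(i)--(iii), $\lvert d_k\rvert\le C\epsilon_k$ and
$\lvert d_k'\rvert\le C$ on $D$. The bound on $F_n$ thus follows from
Lemma~\ref{Ldir}.

By \eqref{rec1} and \eqref{defs},
\[
\frac{\phi_k}{\phi_{k+1}}
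=\lambda_k\left(1+\frac{\xi_{k+1}-\xi_k}{\zeta_{k+1}-\xi_{k+1}}\right)
=\lambda_k\left(1+d_kr_{k+1}-d_k\right).
\]
The inequality
$\log\lvert1+\alpha\rvert\le\Re\alpha+\frac12\lvert\alpha\rvert^2$ holds for all
$\alpha\in\mathbb{C}$. Together with Lemma~\ref{Leig}(v), it gives
\begin{equation}\label{step}
\log\lvert\phi_k\rvert-\log\lvert\phi_{k+1}\rvert
\le\Re(d_kr_{k+1})-\Re d_k+C(y+\epsilon_k^2).
\end{equation}
Let $h_k=\Im\xi_k(x)$, so that $c\le h_k\le C$ and $h_{k+1}-h_k=O(\epsilon_k)$.
From $d_k(z)=d_k(x)+O(y)$ and Lemma~\ref{Leig}(iv),
\[
\Re d_k(z)=\frac{h_{k+1}-h_k}{2h_{k+1}}+O(y)
=\tfrac12\left(\log h_{k+1}-\log h_k\right)+O(y+\epsilon_k^2).
\]
Insert this in \eqref{step} and sum over $n_0\le k<n$. The terms $\log h_k$ are
bounded and telescope, so
\[
\log\lvert\phi_{n_0}\rvert-\log\lvert\phi_n\rvert\le\Re F_n+C(1+ny).
\]
Finally, $1\le\lVert v_0\rVert\le C\lVert v_{n_0q}\rVert$ because $n_0$ is
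fixed. The claim now follows from \eqref{comp}.
\end{proof}

\section{Proof of Theorem~\ref{Tmain}}\label{S4}

We use the following classical facts about $m$ (see \cite[Section 2.3]{Simon11}).
For every $y>0$, $\int_{\mathbb{R}}\Im m(x+iy)\,dx=\pi$. For a.e.\ $x$, the limit
$m(x+i0)$ exists, is finite, and has imaginary part $\pi f(x)$.

\begin{proof}[Proof of \eqref{szego} and of the first inclusion in \eqref{incl}]
Let $2\rho$ be the radius of $D$, let $I_0=[x_0-\rho,x_0+\rho]$, and let
$N>1/\rho$ be an integer. At a point $z=x+i/N$ with $x\in I_0$, the case $k=0$
of \eqref{sign} and \eqref{bdd} give
\[
\Im m=\frac1N\sum_{j=1}^\infty\lvert u_j\rvert^2
\ge\frac cN\sum_{n=n_0}^{n_0+N-1}\lVert v_{nq}\rVert^2 .
\]
In the last sum $ny\le n_0+1$. By concavity of the logarithm and
Lemma~\ref{Lsize},
\begin{equation}\label{lower}
-\log\Im m(x+i/N)\le C+\Re G_N(x),
\end{equation}
where
\[
G_N(z)=\frac2N\sum_{n=n_0}^{n_0+N-1}F_n(z+i/N).
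\]
The function $G_N$ is analytic near the closed upper half-disk with diameter
$I_0$, and $\lvert G_N(z)\rvert\Im z\le C$ on that half-disk. Let
$w(z)=\rho^2-(z-x_0)^2$. On the upper semicircle $\Gamma$ we have
$\lvert w(z)\rvert=2\rho\Im z$, so by Cauchy's theorem,
\begin{equation}\label{cauchy}
\left\lvert\int_{I_0}w(x)G_N(x)\,dx\right\rvert
=\left\lvert\int_\Gamma w(z)G_N(z)\,dz\right\rvert\le C .
\end{equation}
On $I_0$ we have $0\le w\le\rho^2$. Since $\lvert\log s\rvert\le s-\log s$ for
all $s>0$, \eqref{lower} and \eqref{cauchy} imply
\[
\int_{I_0}w(x)\,\lvert\log\Im m(x+i/N)\rvert\,dx\le\pi\rho^2+C .
\]
Letting $N\to\infty$, Fatou's lemma gives
\[
\int_{I_0}w(x)\,\lvert\log(\pi f(x))\rvert\,dx<\infty .
\]

Thus every $x_0\in S$ has a neighborhood on which $\log f$ is integrable.
Countably many of these neighborhoods cover $S$, so $f>0$ a.e.\ on $S$. A closed
interval $I\subset S$ is compact, because $S$ is bounded. It is covered by
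finitely many of the neighborhoods, which proves \eqref{szego}.
\end{proof}

For completeness, we also give the argument of
Last--Simon~\cite[Section~3]{LastSimon99} for the remaining inclusion.

\begin{proof}[Proof of the second inclusion in \eqref{incl}]
Let $p_k$ be the orthonormal polynomials of $\mu$. Let $\tilde p_k$, $\tilde m$,
$\tilde f$ correspond to the matrix obtained from $J$ by deleting its first row
and column, with $\tilde p_{-1}=0$. By the three-term recurrence,
\[
T_k(x):=A(a_k,b_k;x)\cdots A(a_1,b_1;x)=
\begin{pmatrix}
p_k & -\tilde p_{k-1}/a_1\\
a_kp_{k-1} & -a_k\tilde p_{k-2}/a_1
\end{pmatrix}.
\]
With $g=\min(f,\tilde f)$, the normalization of the polynomials therefore gives
\begin{equation}\label{LS}
\sup_k\int\lVert T_k(x)\rVert^2g(x)\,dx<\infty .
\end{equation}
Taking imaginary parts of boundary values in the standard identity
$-1/m=z-b_1+a_1^2\tilde m$ \cite[Section 3.2]{Simon11} shows that $g>0$ a.e.\ on
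$\Sigma_\ac(J)$.

If $J^{(r)}$ is the right limit along $n_j$, then
$T_{n_j+lq}T_{n_j}^{-1}\to(\Phi^{(r)})^l$ for each $l\in\mathbb{N}$. Since
$\lVert T_k^{-1}\rVert=\lVert T_k\rVert$, it follows from \eqref{LS}, the
Cauchy--Schwarz inequality and Fatou's lemma that
\[
\sup_l\int\lVert\Phi^{(r)}(x)^l\rVert\,g(x)\,dx<\infty .
\]
For $x\notin\sigma(J^{(r)})$ the norm tends to infinity with $l$. Hence $g=0$,
and so $f=0$, a.e.\ on the open set $\mathbb{R}\setminus\sigma(J^{(r)})$. The
union of these open sets over $\mathcal R$ is already the union of countably
many of them, so $f=0$ a.e.\ on that union.
\end{proof}

\section{Proof of Theorem~\ref{Tsharp}}\label{S5}

The constructions are those of \cite[Sections 5 and 6]{LastLukic18}; the one
with moving gaps is based on a method from \cite{Last07}. Throughout,
$a_n\equiv1$.

The sequence $b_n=\gamma\cos(n^{1/3})$ obeys \eqref{Rex}, and it obeys
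\eqref{var} with every step. Theorem~\ref{Tmain} with step $1$ gives
$\Sigma_\ac(J)=[-2+\gamma,2-\gamma]$.

For the smaller set, we build the sequence $b_n$ from blocks
$(\beta,\dots,\beta,\beta+\alpha)$ of length $q$, with $\alpha>0$. The transfer
matrix across such a block has trace $\Delta_\alpha(x-\beta)$, where
\[
\Delta_\alpha(2\cos\theta)=2\cos q\theta-\alpha\,\frac{\sin q\theta}{\sin\theta}.
\]
For $1\le j<q$, this gives $(-1)^j\Delta_\alpha(z_j)=2$ and
$(-1)^j\Delta_\alpha'(z_j)>0$. Thus $\lvert\Delta_\alpha\rvert>2$ immediately to
the right of each $z_j$.

At stage $l=1,2,\dots$, take $\alpha=2^{-l}$ and $\tau_l=2\gamma/M_l$, where the
integer $M_l\ge2^l$ is so large that $\lvert\Delta_\alpha\rvert>2$ on the compact
set
\[
E_l=\bigcup_{j=1}^{q-1}[z_j+\tau_l,z_j+2\tau_l].
\]
Let $\beta$ run through $-\gamma,-\gamma+\tau_l,\dots,\gamma$, upward for odd $l$
and downward for even $l$. For each $\beta$, append one or more copies of the
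block, until $\lVert T_k(x)\rVert\ge k$ for all $x\in\beta+E_l$, where $k$ is the
length of the sequence built so far. This is achieved after finitely many
copies, because the norm grows exponentially in their number, uniformly on
$\beta+E_l$.

The resulting sequence is bounded, and the sum in \eqref{var} is at most
$\sum_l(qM_l\tau_l^2+4^{-l})<\infty$. Its limit points fill $[-\gamma,\gamma]$
and $b_{n+1}-b_n\to0$, so \eqref{Rex} holds. A point
$x\in(z_j-\gamma,z_j+\gamma)$ lies in one of the sets $\beta+E_l$ at every
sufficiently late stage, so $\lVert T_k(x)\rVert\ge k$ for infinitely many $k$.
But \eqref{LS} implies $\sum_kk^{-2}\lVert T_k(x)\rVert^2<\infty$ for a.e.\
$x\in\Sigma_\ac(J)$. Therefore $f=0$ a.e.\ on each interval
$(z_j-\gamma,z_j+\gamma)$, and by Theorem~\ref{Tmain},
\[
\Sigma_\ac(J)=(-2+\gamma,2-\gamma)\setminus
\bigcup_{j=1}^{q-1}[z_j-\gamma,z_j+\gamma].
\]
This proves Theorem~\ref{Tsharp}.

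\begin{thebibliography}{99}

\bibitem{BreuerLastSimon10}
Breuer, J., Last, Y., Simon, B., \emph{The Nevai condition},
Constr. Approx. \textbf{32} (2010), no.~2, 221--254.

\bibitem{DeiftKillip99}
Deift, P., Killip, R., \emph{On the absolutely continuous spectrum of
one-dimensional Schr\"odinger operators with square summable potentials},
Comm. Math. Phys. \textbf{203} (1999), no.~2, 341--347.

\bibitem{Denisov09}
Denisov, S., \emph{On a conjecture by Y. Last},
J. Approx. Theory \textbf{158} (2009), no.~2, 194--213.

\bibitem{FroeseHaslerSpitzer06}
Froese, R., Hasler, D., Spitzer, W., \emph{Transfer matrices, hyperbolic
geometry and absolutely continuous spectrum for some discrete Schr\"odinger
operators on graphs}, J. Funct. Anal. \textbf{230} (2006), no.~1, 184--221.

\bibitem{KaluzhnyShamis12}
Kaluzhny, U., Shamis, M., \emph{Preservation of absolutely continuous spectrum
of periodic Jacobi operators under perturbations of square-summable variation},
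Constr. Approx. \textbf{35} (2012), no.~1, 89--105.

\bibitem{Killip02}
Killip, R., \emph{Perturbations of one-dimensional Schr\"odinger operators
preserving the absolutely continuous spectrum},
Int. Math. Res. Not. (2002), no.~38, 2029--2061.

\bibitem{KillipSimon03}
Killip, R., Simon, B., \emph{Sum rules for Jacobi matrices and their
applications to spectral theory}, Ann. of Math. (2) \textbf{158} (2003),
no.~1, 253--321.

\bibitem{Last07}
Last, Y., \emph{Destruction of absolutely continuous spectrum by perturbation
potentials of bounded variation}, Comm. Math. Phys. \textbf{274} (2007),
no.~1, 243--252.

\bibitem{LastLukic18}
Last, Y., Lukic, M., \emph{$\ell^2$ bounded variation and absolutely continuous
spectrum of Jacobi matrices}, Comm. Math. Phys. \textbf{359} (2018), no.~1,
101--119. arXiv:1702.05245.

\bibitem{LastSimon99}
Last, Y., Simon, B., \emph{Eigenfunctions, transfer matrices, and absolutely
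continuous spectrum of one-dimensional Schr\"odinger operators},
Invent. Math. \textbf{135} (1999), no.~2, 329--367.

\bibitem{Lukic14}
Lukic, M., \emph{Square-summable variation and absolutely continuous spectrum},
J. Spectr. Theory \textbf{4} (2014), no.~4, 815--840.

\bibitem{Simon96}
Simon, B., \emph{Bounded eigenfunctions and absolutely continuous spectra for
one-dimensional Schr\"odinger operators}, Proc. Amer. Math. Soc. \textbf{124}
(1996), no.~11, 3361--3369.

\bibitem{Simon11}
Simon, B., \emph{Szeg\H{o}'s theorem and its descendants. Spectral theory for
$L^2$ perturbations of orthogonal polynomials}, Princeton University Press,
Princeton, NJ, 2011.

\end{thebibliography}

\end{document}
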